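\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Complex chaos in multifractal time]{Complex Gaussian multiplicative chaos is monofractal in multifractal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of complex Gaussian multiplicative chaos at every point, in any dimension, throughout the subcritical phase and on its frontier with the glassy phase. To each parameter we attach an exponent $p\in(1,2)$ and a real chaos $\mu$. Almost surely, the oscillation of the complex chaos over a dyadic cube $Q$ is $\mu(Q)^{1/p+o(1)}$, uniformly in $Q$. In dimension one, its primitive is a monofractal function of exponent $1/p$ run in the multifractal time $\mu$. We deduce the multifractal formalism, endpoints included, and the optimality of the Besov exponents, conjectured by Junnila, Saksman and Viitasaari. On the frontier, $\mu$ is the critical chaos, and the primitive is continuous but nowhere locally H\"older.
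\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the local regularity of complex Gaussian multiplicative chaos, the random distribution obtained by exponentiating a log-correlated Gaussian field with a complex coefficient. It extends the lognormal model of turbulent dissipation \cite{K,RV}, and it is the stationary, grid-free counterpart of the complex $b$-adic cascades built in \cite{BJM}, whose multifractal analysis is due to Barral and Jin \cite{BJ}. Its existence is well understood \cite{LRV,JSW1,L1,L3}. To our knowledge, its singularity spectrum has been found only when the coefficient is real \cite{BM,RV,Be} or purely imaginary \cite{ABJJ}.

We show that the size of the complex chaos is given, at all places and all scales, by a power of one positive measure, which is a real chaos of the same field. No exceptional set of points has to be removed. We first recall the notions needed to state this.

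\medskip

Let $O$ be a bounded non-decreasing function of the subsets of $[0,1]^d$, positive on balls. Balls are closed and are intersected with $[0,1]^d$. The pointwise exponent and the $L^q$-spectrum of $O$ are
$$
h_O(x)=\liminf_{r\to0}\frac{\log O(B(x,r))}{\log r},\qquad
\tau_O(q)=\liminf_{r\to0}\frac{\log\sup\sum_iO(B_i)^q}{\log r},
$$
where the supremum runs over the families of disjoint balls of radius $r$ centered in $[0,1]^d$. The sets $E_O(h)=\{x:h_O(x)=h\}$ satisfy \cite[Proposition A.1]{BJ}
\begin{equation}\label{legendre}
\dim_HE_O(h)\le\tau_O^*(h):=\inf_{q\in\R}\big(hq-\tau_O(q)\big),
\end{equation}
and $E_O(h)$ is empty when $\tau_O^*(h)<0$. The multifractal formalism, which goes back to Frisch and Parisi \cite{FP}, asserts equality in \eqref{legendre}.

We use three kinds of set functions. The first is a positive measure $\mu$. The second is the oscillation of order $m\ge1$ of a continuous function $F$ on $[0,1]$,
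$$
\Osc_F^{(m)}(I)=\sup_{[x,x+mh]\subset I}|\Delta_h^mF(x)|,
$$
where $\Delta_h^m$ is the $m$-th finite difference. If $F$ is a polynomial on no interval, the corresponding exponents converge as $m\to\infty$ to the pointwise H\"older exponent $h_F(x)$ \cite[Proposition 1.1]{BJ}. The third is attached to a distribution $M$. If $R$ is a cube with lower corner $y$ and side $s$, write $\phi_R(x)=\phi((x-y)/s)$. Let $\mathcal T$ be the set of functions in the unit ball of $C^{d+1}(\R^d)$ which vanish outside $[0,1]^d$, and
$$
\Osc_M(A)=\sup\{|M(\phi_R)|:\ \phi\in\mathcal T,\ R\subset A\}.
$$
We write $h_M$, $E_M$, $\tau_M$ for the associated objects. Taking a supremum over all the smaller cubes is the principle of Jaffard's wavelet leaders \cite{Ja}.

Mandelbrot \cite{M} proposed to model multifractal signals as $g\circ\theta$, where $g$ is monofractal and $\theta$ is the distribution function of a multifractal measure. Such a representation explains all the singularities of the signal at once. Seuret \cite{S} studied which functions admit one. For complex $b$-adic cascades it was obtained in \cite{BJM} under restrictive assumptions on the weights, and the analysis of \cite{BJ} proceeds without it. We prove it for the Gaussian chaos.

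\medskip

We now describe the model. Let $\kappa\in C^\infty(\R^d)$ be radial, non-negative, positive definite and supported in the unit ball, with $\kappa(0)=1$. For $\eta_1\in[0,1]$ and $\eta_2>0$ let
$$
K_t(x)=\int_0^t(1-\eta_1e^{-\eta_2u})\,\kappa(e^ux)\,du,\qquad v(t)=K_t(0),
$$
so that $0\le t-v(t)\le1/\eta_2$. Let $X$ and $X'$ be jointly Gaussian centered fields such that
$$
\E X_s(x)X_t(y)=\E X'_s(x)X'_t(y)=K_{s\wedge t}(x-y),\qquad \E X_s(x)X'_t(y)=\varrho K_{s\wedge t}(x-y),
$$
with $\varrho\in[-1,1]$. We take versions which are continuous, and smooth in $x$. Let $\alpha\ge0$ and $\beta\neq0$, and let $f:[0,1]^d\to\mathbb C$ be H\"older continuous and nowhere zero. Set
$$
Z_t=\alpha X_t+i\beta X'_t,\qquad M_t(x)=f(x)\frac{e^{Z_t(x)}}{\E e^{Z_t(x)}},\qquad M_t(\phi)=\int_{[0,1]^d}\phi(x)M_t(x)\,dx .
$$
The complex chaos is the limit $M$ of this martingale. The choice $\varrho=1$ gives the usual chaos with parameter $\gamma=\alpha+i\beta$, and $\varrho=0$ gives the model of \cite{LRV}.

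The function $f$ accounts for general covariances. A field with covariance $-\log|x-y|+L(x,y)$, where $L\in H^s_{\rm loc}$ for some $s>d$, is locally the sum of a field $X_\infty$ as above and of an independent H\"older continuous field (\cite{JSW1}; see also \cite[Appendix C]{L3}). By conditioning on the latter, our results apply locally to all these fields.

Define
$$
h_0=d+\frac{\alpha^2-\beta^2}{2},\qquad\zeta(q)=h_0q-\frac{\alpha^2}{2}q^2 .
$$
Throughout the paper we assume that
\begin{equation}\label{phase}
\alpha^2+\beta^2<d,\qquad\text{or}\qquad\alpha>\sqrt{d/2}\ \text{ and }\ \alpha+|\beta|\le\sqrt{2d}.
\end{equation}
This is the subcritical phase, together with its frontier $\alpha+|\beta|=\sqrt{2d}$ with the glassy phase. For $\varrho=1$, the limit $M$ is then non-trivial and is also obtained by mollifying the field \cite{JSW1,L1,L3}.

We have $\zeta(1)<d$ and $\zeta(2)=2d-\alpha^2-\beta^2$, and for $\alpha>0$ the product of the roots of $\zeta(q)=d$ is $2d/\alpha^2$. It follows that \eqref{phase} holds exactly when this equation has a root in $(1,2)$. We put
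$$
p=\min\{q:\zeta(q)=d\}\in(1,2),\qquad a=p\alpha .
$$
Then $ph_0=d+a^2/2$ and $a\le\sqrt{2d}$, with equality precisely on the frontier.

For real $b$, let $\mu_{b,t}(x)=e^{bX_t(x)-b^2v(t)/2}$ if $b^2<2d$, and $\mu_{b,t}(x)=(bv(t)-X_t(x))e^{bX_t(x)-b^2v(t)/2}$ if $b=\sqrt{2d}$. The following facts are the only results on multiplicative chaos used in the proofs.

\medskip

\noindent{\bf Theorem A} \cite{K,RV,DRSV1,DRSV2,L4,Po} {\bf (Real chaos)} {\it
\begin{enumerate}
\item There is a random measure $\mu_b$, without atoms and with full support, such that $\int_A\mu_{b,t}\to\mu_b(A)$ almost surely for every cube $A$. If $b^2<2d$ the convergence holds in $L^1$. If $b=\sqrt{2d}$, then $\mu_b$ is also the limit in probability of $\sqrt{\pi t/2}\,e^{bX_t(x)-b^2v(t)/2}dx$.
\item If $\eta_1=0$, then $\E(\mu_b(A)^q)<\infty$ for every cube $A$ and $q\in(-\infty,2d/b^2)$.
\end{enumerate}}

\medskip

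We denote by $\mu$ the restriction of $\mu_a$ to $[0,1]^d$. Our main result compares $M$ with $\mu$.

\begin{theorem}\label{T1}{\bf (Comparison with a real chaos)}
Let $\psi$ be a bounded Borel function which vanishes outside $[0,1)^d$ and is not almost everywhere zero. With probability 1, for every $\eps>0$ there is a finite $K$ such that:
\begin{enumerate}
\item for every dyadic cube $Q\subset[0,1)^d$, the supremum being over its dyadic subcubes,
$$
K^{-1}\mu(Q)^{1/p+\eps}\le\sup_{Q'\subset Q}|M(\psi_{Q'})|\le K\mu(Q)^{1/p-\eps};
$$
\item for all $x\in[0,1]^d$ and $r\in(0,1]$,
$$
K^{-1}\mu(B(x,r/2))^{1/p+\eps}\le\Osc_M(B(x,r))\le K\mu(B(x,5r))^{1/p-\eps}.
$$
\end{enumerate}
In particular, $h_M(x)=h_\mu(x)/p$ at every point $x$.
\end{theorem}

In dimension one the comparison holds for all intervals, without enlarging them.

\begin{theorem}\label{T2}{\bf (Multifractal time)}
Let $d=1$, $F_t(x)=\int_0^xM_t$ and $\theta(x)=\mu([0,x])$. With probability 1:
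\begin{enumerate}
\item $F_t$ converges uniformly on $[0,1]$ to a continuous function $F$.
\item For all $m\ge1$ and $\eps>0$ there is a finite $K$ such that, for every non-trivial closed interval $I\subset[0,1]$,
$$
K^{-1}\mu(I)^{1/p+\eps}\le\Osc_F^{(m)}(I)\le K\mu(I)^{1/p-\eps}.
$$
Hence $h_F(x)=h_\mu(x)/p$ for all $x\in[0,1]$.
\item $F=g\circ\theta$, where $\Osc_g^{(1)}(J)=|J|^{1/p+o(1)}$ uniformly as the length of the interval $J$ tends to $0$. In particular, $g$ has H\"older exponent $1/p$ at every point.
\end{enumerate}
\end{theorem}

For $q\in\R$ let
\begin{equation}\label{tau}
\tau(q)=\min_{b^2\le2d}\Big(q(h_0-\alpha b)-d+\frac{b^2}2\Big)=
\begin{cases}\zeta(q)-d&\text{if }\alpha|q|\le\sqrt{2d},\\ h_0q-\alpha\sqrt{2d}\,|q|&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{T3}{\bf (Multifractal formalism)}
Let $\alpha>0$. With probability 1, $\tau_M=\tau$ on $\R$, and $E_M(h)$ is empty for $|h-h_0|>\alpha\sqrt{2d}$. For all the other values of $h$, endpoints included, and all non-empty open sets $U\subset(0,1)^d$, the set $E_M(h)\cap U$ is non-empty and
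$$
\dim_H\big(E_M(h)\cap U\big)=\tau_M^*(h)=d-\frac{(h-h_0)^2}{2\alpha^2}.
$$
If $d=1$, the same holds for the oscillations of $F$ of any order, and $E_M(h)=\{x:h_F(x)=h\}$.
\end{theorem}

The left endpoint of this spectrum is $((\sqrt{2d}-\alpha)^2-\beta^2)/2$, which vanishes exactly on the frontier. There $F$ is continuous and has exponent $0$ on a dense set. Barral and Jin found this behavior for special conservative cascades; it thus occurs for the Gaussian chaos along a whole phase boundary.

\begin{corollary}\label{C}
For $1\le q<\infty$ let $s(q)=(\tau(q)+d)/q-d$. With probability 1, for all such $q$, all $s>s(q)$ and all non-empty open sets $U\subset(0,1)^d$, we have $M\notin B^s_{q,\infty,{\rm loc}}(U)$.
\end{corollary}

\begin{remark}
For $\varrho=1$, smooth $L$ and subcritical parameters, Junnila, Saksman and Viitasaari \cite[Theorem 4]{JSV} proved that $M$ belongs to these spaces when $s<s(q)$, and suspected this to be optimal. Corollary \ref{C} confirms it. We do not address their companion question on the moments of $M(\phi)$. When $\alpha=0$, the measure $\mu$ is the Lebesgue measure, and we recover the Besov exponent \cite{JSW2} and the monofractality \cite{ABJJ} of the imaginary chaos.
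\end{remark}

\begin{remark}
Suppose that $\varrho=1$, $\alpha^2+\beta^2\ge d$ and $\alpha\le\sqrt{d/2}$. Lacoin \cite{L2,L3} showed that the renormalized chaos then converges in law to a white noise whose intensity is a real chaos of parameter $2\alpha$. In dimension one, its primitive is a Brownian motion in multifractal time. Theorem \ref{T2} extends this description, which corresponds to $p=2$, to the region \eqref{phase}. The idea of building the time change from the $p$-th powers of the moduli of the weights comes from \cite{BJM}. Uniform convergence on the frontier was proved for the dyadic Gaussian cascade by Madaule, Rhodes and Vargas \cite{MRV}; for the chaos, we only know of the convergence as a distribution \cite{LRV,L3}.
\end{remark}

\begin{remark}
In \cite{BJ} an oscillation is exactly a product of weights times an independent copy of a fixed variable. No such identity is available here. Moreover, when $\alpha>0$ the normalized masses have only finitely many positive moments, so that a union bound over all the cubes loses a power of the scale. On the frontier even a power of its logarithm is too large a loss. We avoid these losses by bounding the bracket of $M_t$ pathwise in terms of $\mu$ (Proposition \ref{sums}), and by counting the cubes according to their weight instead of their size (Proposition \ref{BC}).
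\end{remark}

The rest of this section fixes the notation.

\medskip

\noindent{\bf Definitions.}

\medskip

\noindent{\it Constants.} The letters $C,c$ denote positive deterministic constants which do not depend on $\eta_1\in[0,1]$. We write $A\lesssim B$ if $A\le KB$ for an almost surely finite $K$. This $K$ may depend on exponents such as $\eps$, but not on the cubes, points, times or indices involved.

\medskip

\noindent{\it Dyadic cubes.} Let $\D_n$ be the set of half-open dyadic subcubes of $[0,1)^d$ of side $2^{-n}$, and $\D=\bigcup_{n\ge0}\D_n$. If $Q\in\D_n$, then $n(Q)=n$, $x_Q$ is its lower corner, and $3Q$ is the closed concentric cube of triple side. A {\it chain} is an infinite sequence of cubes, each of which is a child of the previous one. Its {\it side cubes} are the children of its members which are not members. Among the children of each cube we select one of maximal $\mu$-measure and call it {\it heavy}. The others are {\it light}.

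\medskip

\noindent{\it Weights.} Let $t_n=n\log2$ and $w_t(x)=\exp(aX_t(x)-(d+a^2/2)t)$. Since $ph_0=d+a^2/2$,
\begin{equation}\label{modulus}
ce^{dt}w_t(x)^{1/p}\le|M_t(x)|\le Ce^{dt}w_t(x)^{1/p}.
\end{equation}
For $Q\in\D_n$ we set
\begin{gather*}
w(Q)=w_{t_n}(x_Q),\qquad\ell(Q)=1+|\log w(Q)|,\qquad S(Q)=\sup_{Q'\subset Q}w(Q'),\\
\omega(Q)=\sup_{x\in3Q,\ t_n\le t\le t_{n+1}}|X_t(x)-X_{t_n}(x_Q)|+2^{-n}\sup_Q|\nabla Z_{t_n}| .
\end{gather*}

\medskip

\noindent{\it Scaling.} Let $\F_n=\sigma(X_t,X'_t:t\le t_n)$. The increments of $(X,X')$ after time $t_n$ are independent of $\F_n$, and their restrictions to sets at mutual distance at least $2^{-n}$ are independent. After the change of variable $x=x_Q+2^{-n}y$, they form a pair of fields of the original type, with $\eta_1$ replaced by $2^{-n\eta_2}\eta_1$. Let $2^{-dn}Y_n$ be the real chaos of parameter $a$ built on the increments of $X$ after time $t_n$. By Theorem A(1), $\mu_a=e^{aX_{t_n}-a^2v(t_n)/2}\,2^{-dn}Y_n$. Hence, for $Q\in\D_n$ and $A\subset3Q$,
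\begin{equation}\label{scaling}
ce^{-a\omega(Q)}w(Q)Y_n(A)\le\mu_a(A)\le Ce^{a\omega(Q)}w(Q)Y_n(A).
\end{equation}

\section{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and Corollary \ref{C}}\label{main}

We state a series of propositions and derive the results from them. The propositions are proved in Section \ref{inter}. Three standard tools are gathered in the appendix.

\subsection{The weights and the measure $\mu$}\label{s1}

\begin{proposition}\label{summable}
There are $s_0>1$ and $c>0$ such that, for each $s\in(1,s_0]$, the sum
$$
\Sigma_s=\sum_{Q\in\D}(1+n(Q))^ce^{c\,\omega(Q)^2}w(Q)^s
$$
satisfies $\PP(\Sigma_s>A^s)\le C_sA^{-1}\log A$ for all $A\ge2$.
\end{proposition}

Thus, with probability 1, $\sum_Qw(Q)^s<\infty$ for all $s>1$. In particular the weights are bounded, and only finitely many exceed a given positive number. We also have
\begin{equation}\label{reg1}
\omega(Q)^2+\log(1+n(Q))\lesssim\ell(Q)\lesssim1+n(Q).
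\end{equation}
The first inequality holds because the terms of $\Sigma_{s_0}$ are bounded. The second follows from the Gaussian tail of $X_{t_n}(x_Q)$ and the Borel--Cantelli lemma. If $Q'$ is a child of $Q$, then $\ell(Q')\le\ell(Q)+a\omega(Q)+C$. So \eqref{reg1} gives, for every $\eps>0$,
\begin{equation}\label{reg2}
\ell(Q)e^{a\omega(Q)}\lesssim w(Q)^{-\eps},\qquad\sqrt{\ell(Q')}-\sqrt{\ell(Q)}\lesssim1 .
\end{equation}

\begin{proposition}\label{chains}
With probability 1, for every $\eps>0$ the sums $\sum_kw(Q_k)^\eps$ are bounded uniformly over all chains $(Q_k)$.
\end{proposition}

\begin{proposition}\label{children}
There is $\delta_0>0$ such that, with probability 1, for every $\eps>0$:
\begin{enumerate}
\item $w(Q)^{1+\eps}\lesssim\mu(Q')$ for all $Q\in\D$ and all children $Q'$ of $Q$;
\item $\mu(Q')\lesssim w(Q)^{\delta_0}$ for all $Q\in\D$ and all light children $Q'$ of $Q$.
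\end{enumerate}
\end{proposition}

\begin{proposition}\label{sums}
With probability 1, for all $s>1$ and $\eps>0$:
\begin{enumerate}
\item $\sum_{Q'\subset Q}w(Q')^s\lesssim\mu(Q)^{s-\eps}$ for all $Q\in\D$;
\item the sum of $\mu(Q')^\eps$ over the side cubes $Q'$ of a chain is bounded uniformly over all chains.
\end{enumerate}
\end{proposition}

\subsection{Upper bound for the oscillations}\label{s2}

The next estimate applies to the complex and to the real martingale. We write $N_t(\phi)=\int\phi N_t$.

\begin{proposition}\label{upper}
Let $(N_t,H)$ be either $(M_t,1/p)$ or $(\mu_{a,t},1)$, and let $0\le\lambda<H-1/2$. Let $\phi_{Q,i}$, for $Q\in\D$ and $i\ge1$, be deterministic Borel functions with $|\phi_{Q,i}|\le\mathbf 1_Q$. With probability 1, all the $N_t(\phi_{Q,i})$ converge as $t\to\infty$, and for every $\eps>0$,
$$
\sup_{t\ge t_{n(Q)}}|N_t(\phi_{Q,i})|\lesssim(1+\log i)\,S(Q)^\lambda\mu(Q)^{H-\lambda-\eps}.
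$$
\end{proposition}

\noindent{\it Proof of the upper bounds in Theorem \ref{T1}.} Since $\mu$ is finite, we may assume $\eps<1/p$. For (1), take $N=M$, $\lambda=0$ and $\phi_{Q,1}=\psi_Q/\sup|\psi|$.

For (2), let the $\phi_{Q,i}$ be the functions $\mathbf 1_Q(x)\exp(2\pi\sqrt{-1}\,2^{n(Q)}k\cdot x/3)$, $k\in\mathbb Z^d$, listed by increasing $|k|$. Let $\phi\in\mathcal T$, and let $R\subset B(x,r)$ be a cube with side in $(2^{-n-1},2^{-n}]$. Up to a null set, $R$ is covered by at most $2^d$ cubes $Q\in\D_n$ which meet it. They satisfy $Q\subset B(x,5r)$ and $R\subset3Q$. The Fourier coefficients of $\phi_R$ on $3Q$ are at most $C(1+|k|)^{-d-1}$, and $\sum_k(1+|k|)^{-d-1}\log(2+|k|)<\infty$. By Proposition \ref{upper} and dominated convergence, $M_t(\phi_R\mathbf 1_Q)$ converges, simultaneously for all $\phi$ and $R$, and the modulus of its limit is $\lesssim\mu(Q)^{1/p-\eps}$. Summing over $Q$ gives the bound. \qed

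\subsection{Lower bound for the oscillations}\label{s3}

The following proposition says that cancellations cannot persist over many consecutive scales.

\begin{proposition}\label{lower}
Let $\psi$ be as in Theorem \ref{T1}. With probability 1, all but finitely many $Q\in\D$ contain a dyadic cube $Q^*$ such that $n(Q^*)\le n(Q)+4\log_2\ell(Q)+4$ and, for every $\eps>0$,
$$
w(Q)^{1/p+\eps}\lesssim|M(\psi_{Q^*})| .
$$
\end{proposition}

\noindent{\it Proof of the lower bounds in Theorem \ref{T1}.} Let $\Lambda(Q)=\sup_{Q'\subset Q}|M(\psi_{Q'})|$. Every cube contains cubes to which Proposition \ref{lower} applies. Hence $\Lambda$ is positive, and $w(Q)^{1/p+\eps}\lesssim\Lambda(Q)$ for all $Q$. As $\Lambda$ is non-decreasing, $S(Q)^{1/p+\eps}\lesssim\Lambda(Q)$.

Now apply Proposition \ref{upper} to $N_t=\mu_{a,t}$, with $\lambda=1/4$ and $\phi_{Q,1}=\mathbf 1_Q$. We get $\mu(Q)\lesssim S(Q)^{1/4}\mu(Q)^{3/4-\eps}$, that is, $\mu(Q)^{1+4\eps}\lesssim S(Q)$. Since $\eps$ is arbitrary, this proves (1).

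For (2), take $\psi\in\mathcal T$ non-zero. Up to a $\mu$-null set, $B(x,r/2)$ is covered by at most $C$ dyadic cubes with diameter in $(r/4,r/2]$, all contained in $B(x,r)$. Apply (1) to one of largest measure. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $I=[x,y]$ with $x<y$, and let $\mathcal W(I)$ be the family of the maximal dyadic intervals contained in $[x,y)$. They cover $(x,y)$. Unless $I=[0,1]$, the parent of each of them has $x$ or $y$ in its interior. The dyadic intervals having a given point in their interior form a chain, or the beginning of one. So, with at most two exceptions, the elements of $\mathcal W(I)$ are side cubes of one of two chains. By Proposition \ref{sums}(2),
\begin{equation}\label{whitney}
\sum_{Q\in\mathcal W(I)}\mu(Q)^\eps\lesssim1 .
\end{equation}

Let $\eps$ be small and $t\in[t_n,t_{n+1}]$. The interval $[x,y)$ is made of the elements of $\mathcal W(I)$ of generation at most $n$, and of at most two pieces of intervals of $\D_n$. We apply Proposition \ref{upper} and \eqref{whitney} to the former, and \eqref{modulus} and \eqref{reg2} to the latter:
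$$
|F_t(y)-F_t(x)|\lesssim\mu(I)^{1/p-2\eps}+\max_{Q\in\D_n}w(Q)^{1/p-\eps}.
$$
The last term tends to $0$, the measure $\mu$ has no atom, and $F_t$ converges at the dyadic points. This proves (1). It also proves the upper bound in (2), because $\Osc_F^{(m)}\le2^{m-1}\Osc_F^{(1)}$.

By \eqref{whitney}, some $Q\in\mathcal W(I)$ satisfies $\mu(I)\lesssim\mu(Q)^{1-\eps}$. Let
$$
\psi=\sum_{j=0}^{m-1}(-1)^{m-1-j}\binom{m-1}{j}\mathbf 1_{[j/m,(j+1)/m)} .
$$
For dyadic $Q'\subset Q$ we have $M(\psi_{Q'})=\Delta_h^mF(x_{Q'})$ with $h=2^{-n(Q')}/m$. The lower bound in (2) now follows from Theorem \ref{T1}(1). The oscillation exponents of all orders are thus equal to $h_\mu/p$, and so is their limit $h_F$.

Finally, $\theta$ is continuous and increasing, and (3) is the case $m=1$ of (2) for $g=F\circ\theta^{-1}$. Since $1/p<1$, the first order oscillation exponent of $g$ is its H\"older exponent. \qed

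\subsection{Proof of Theorem \ref{T3}}\label{s5}

By Theorem \ref{T1} this is now a question about the positive measure $\mu$, of the kind studied in \cite{BM,RV,Be}. We include a Moran-type construction which treats all the exponents together, as well as the case $a=\sqrt{2d}$.

\medskip

\noindent{\it Upper bound.} By Proposition \ref{children}(1) and \eqref{reg1}, $|\log\mu(Q)|\lesssim1+n(Q)$. Given $r$, choose $n$ so that the cubes of $\D_n$ have diameter in $(r/4,r/2]$. Theorem \ref{T1}(2) gives, for every $q\in\R$ and uniformly over the families of disjoint balls of radius $r$,
$$
\sum_i\Osc_M(B_i)^q\le r^{-o(1)}\sum_{Q\in\D_n}\mu(Q)^{q/p}.
$$
If $\alpha|q|<\sqrt{2d}$, then $q/p<2d/a^2$. By Proposition \ref{moments}, the last sum then has expectation at most $C2^{-n\tau(q)}$. So, almost surely, $\tau_M(q)\ge\tau(q)$ for all such rational $q$. If $q'/q\ge1$, the inequality $\sum_ix_i^{q'}\le(\sum_ix_i^q)^{q'/q}$ yields $\tau_M(q')\ge(q'/q)\tau_M(q)$. Letting $q$ tend to $q'$ or to $\pm\sqrt{2d}/\alpha$, we get $\tau_M\ge\tau$ on $\R$. By \eqref{legendre},
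$$
\dim_HE_M(h)\le\tau_M^*(h)\le\tau^*(h).
$$
Here $\tau^*(h)=d-b^2/2$ if $h=h_0-\alpha b$ with $b^2\le2d$, and $\tau^*(h)=-\infty$ for the other $h$.

\medskip

\noindent{\it Lower bound.} Let $k_n=\lceil n^{2/3}\rceil$. By Proposition \ref{moments}, there is a constant $C_0$ such that $\PP(Y_{n(Q)}(3Q)>C_0)\le1/4$ for all $Q$.

\begin{proposition}\label{thick}
Let $b^2<2d$ and $\delta>0$. With probability 1, for $n$ large enough and $m=n+k_n$, every $Q\in\D_n$ contains at least $2^{k_n(d-b^2/2-\delta)}$ cubes $Q'\in\D_m$ such that
$$
|X_{t_m}(x_{Q'})-X_{t_n}(x_Q)-b(t_m-t_n)|\le\delta k_n\quad\text{and}\quad Y_m(3Q')\le C_0 .
$$
\end{proposition}

We work on the event where this holds for all rational $b$ and $\delta$. Fix a real $b$ with $b^2\le2d$, and an open set $U$. Start from a cube of large generation $n_0$ with closure in $U$, and put $n_{i+1}=n_i+k_{n_i}$. Choose rational pairs $(b_i,\delta_i)\to(b,0)$, repeating each pair often enough for the proposition to apply to $(b_i,\delta_i)$ at generation $n_i$. In each cube kept at generation $n_i$, keep exactly $\lceil2^{k_{n_i}(d-b_i^2/2-\delta_i)}\rceil\ge1$ of the cubes it provides.

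The closures of the kept cubes decrease to a non-empty compact set $\mathcal C\subset U$. There are $2^{n_i(d-b^2/2+o(1))}$ kept cubes of generation $n_i$, and $n_{i+1}/n_i\to1$. Sharing a unit mass equally among them, we get $\dim_H\mathcal C\ge d-b^2/2$ from the mass distribution principle.

Uniformly over the kept cubes $Q\in\D_{n_i}$, we have $X_{t_{n_i}}(x_Q)=(b+o(1))t_{n_i}$, hence
\begin{equation}\label{kept}
w(Q)^{1/p}=2^{-n_i(h_0-\alpha b+o(1))}.
\end{equation}
Proposition \ref{children}(1), \eqref{scaling} and \eqref{reg2} give $w(Q)^{1+\eps}\lesssim\mu(Q)\le\mu(3Q)\lesssim w(Q)^{1-\eps}$ for these cubes. Therefore $h_\mu=p(h_0-\alpha b)$ on $\mathcal C$, and $\mathcal C\subset E_M(h_0-\alpha b)$.

This proves the formula for the dimensions. Together with \eqref{legendre} and \eqref{tau}, it also gives $\tau_M\le\tau$. When $d=1$, the same proof applies to $\Osc_F^{(m)}$ by Theorem \ref{T2}(2). \qed

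\subsection{Proof of Corollary \ref{C}}

Since $s(q)<0$, it suffices to exclude $s\in(s(q),0)$. Fix a smooth non-zero $\psi\in\mathcal T$, and let $q'$ be conjugate to $q$. For all integers $k\ge0$, a sum $\sum_{Q\in\D_m}c_Q\psi_Q$ has norm at most $C_k2^{m(k-d/q')}\|(c_Q)\|_{q'}$ in $W^{k,q'}$. By interpolation, the same holds in $B^{-s}_{q',1}$ with $-s$ in place of $k$. Suppose that $M\in B^s_{q,\infty,{\rm loc}}(U)$, and let $Q_0$ be a dyadic cube with closure in $U$. Duality gives
\begin{equation}\label{besov}
\sum_{Q\in\D_m,\ Q\subset Q_0}|M(\psi_Q)|^q\lesssim2^{-m(q(s+d)-d)}.
\end{equation}
Carry out in $Q_0$ the construction of Section \ref{s5}, which is also valid for $\alpha=0$, with the $b$ achieving the minimum in \eqref{tau}. Apply Proposition \ref{lower} to the cubes kept at generation $n_i$. By \eqref{reg1}, the cubes $Q^*$ belong to $O(\log n_i)$ generations, all equal to $n_i(1+o(1))$. By \eqref{kept}, for one such generation $m$ the left side of \eqref{besov} is at least $2^{-m(\tau(q)+o(1))}$. Hence $s\le s(q)$. \qed

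\section{Proofs of the intermediate results of Section \ref{main}}\label{inter}

\subsection{Proofs of the results of Section \ref{s1}}

For $Q\in\D_n$, let $\PP_Q$ be the probability with density $e^{aX_{t_n}(x_Q)-a^2v(t_n)/2}$. Since $v(t)\le t$, every random variable $\Phi\ge0$ satisfies
\begin{equation}\label{tilt}
\E(w(Q)\Phi)\le2^{-dn}\E_Q(\Phi).
\end{equation}
By the Cameron--Martin formula, there is a $\PP_Q$-Brownian motion $\mathsf B$ such that
\begin{equation}\label{walk}
\log w_t(x_Q)=a\mathsf B_{v(t)}-(d-a^2/2)t-a^2(t-v(t)),\qquad t\le t_n .
\end{equation}

\medskip

\noindent{\it Proof of Proposition \ref{summable}.} Let $c=\min(c_0/5,1/20)$, with $c_0$ given by Proposition \ref{gauss}.

\smallskip

\noindent$\bullet$ {\it The case $a<\sqrt{2d}$.} By \eqref{tilt}, \eqref{walk} and the Cauchy--Schwarz inequality,
\begin{equation}\label{subcrit}
\sum_{Q\in\D_n}\E\big(e^{c\,\omega(Q)^2}w(Q)^s\big)\le C\exp\Big(-(s-1)\big(d-a^2/2-(s-1)a^2\big)t_n\Big).
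\end{equation}
This decays exponentially when $s$ is close to $1$. Then $\E\Sigma_s\le C_s$, which suffices.

\smallskip

\noindent$\bullet$ {\it The case $a=\sqrt{2d}$.} For $Q\in\D_n$, the process $\sup_{x\in Q}e^{aX_t(x)-a^2v(t)/2}$ is a submartingale. Its expectation at time $t_{n+1}$ is at most $\E_Qe^{a\omega(Q)}\le C$. Let $\Omega_A$ be the event that $w_t(x)\le A(1+n)^2$ for all $n$, all $t\in[t_n,t_{n+1}]$ and all $x\in[0,1)^d$. Doob's inequality, summed over the cubes, gives $\PP(\Omega_A^c)\le C/A$.

By the reflection principle, on $\{\sup_{[0,v]}\mathsf B\le z\}$ the density of $\mathsf B_v$ at $z-y$ is at most $zyv^{-3/2}$. Hence, for $u>0$,
$$
\E\big(e^{u\mathsf B_v};\ \sup\nolimits_{[0,v]}\mathsf B\le z\big)\le u^{-2}ze^{uz}v^{-3/2}.
$$
We use this with $v=v(t_n)$, $az=\log(A(1+n)^2)+C$ and $u=\frac54(s-1)a$. By \eqref{tilt}, \eqref{walk} and H\"older's inequality with exponents $5/4$ and $5$,
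$$
\sum_{Q\in\D_n}\E\big(e^{c\,\omega(Q)^2}w(Q)^s;\Omega_A\big)\le C_sA^{s-1}(\log A)\,(1+n)^{2(s-1)-6/5}\log(2+n).
$$
For the boundedly many $n$ such that $v(t_n)<1$, this follows directly from $w(Q)\le A(1+n)^2$. If $s\le21/20$, we obtain $\E(\Sigma_s;\Omega_A)\le C_sA^{s-1}\log A$, and we conclude by Markov's inequality. \qed

\medskip

\noindent{\it Proof of Proposition \ref{chains}.} For branching random walks, sums of this type are studied in \cite{AHS}. If $a<\sqrt{2d}$, then $\max_{\D_n}w$ decays exponentially by \eqref{subcrit}, and we are done.

Let $a=\sqrt{2d}$. For $Q\in\D_n$ and $m\le n$, put $U_m=\log w_{t_m}(x_Q)$. Given an integer $j$, call $Q$ {\it $j$-bad} if $U_n\ge-j$, if $U_m\le j$ for all $m\le n$, and if $U_m\ge-2j$ for at least $j^5$ values of $m$.

Let $m_1$ be the first $m$ with $U_m\ge-2j$, and $m_{i+1}$ the first such $m\ge m_i+j^2$. If $Q$ is $j$-bad, then $m_{j^3}\le n$, and $U_{m_i+j^2}-U_{m_i}\le3j$ for all $i<j^3$. Under $\PP_Q$, by \eqref{walk} and for large $j$, each of these inequalities has conditional probability at most $1-c$ given the path up to time $m_i$. So \eqref{tilt} gives
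$$
\sum_{Q\in\D_n}\PP(Q\text{ is $j$-bad})\le e^j(1-c)^{j^3-1}.
$$
This is summable over the pairs $(j,n)$ with $n\le e^{j^2}$. Almost surely, for large $j$ there is thus no $j$-bad cube of generation at most $e^{j^2}$.

By \eqref{reg1} and \eqref{reg2}, for large $j$ we have $w_t(x)\le e^j$ for all $t$ and all $x\in[0,1)^d$. Also, every cube $Q$ with $w(Q)\ge e^{-j}$ satisfies $n(Q)\le e^{j^2}$ and $w_{t_{n(Q)}}\ge e^{-2j}$ on $Q$. If a chain contained $j^5$ such cubes, the last of them would be $j$-bad. So, for large $j$, every chain has fewer than $j^5$ cubes of weight at least $e^{-j}$. The result follows. \qed

\medskip

\noindent{\it Proof of Proposition \ref{children}.} (1) Let $Q\in\D_n$. The variable $Y_n(Q')$ is independent of $\F_n$, and its negative moments are bounded by Proposition \ref{moments}. Hence
$$
\PP\big(Y_n(Q')<w(Q)^{\eps/2}\mid\F_n\big)\le Cw(Q)^2 .
$$
By Proposition \ref{BC}, only finitely many of these events occur. We conclude by \eqref{scaling}, \eqref{reg2} and the positivity of $\mu$ on cubes.

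\smallskip

(2) We first show that there is $\delta>0$ such that, for distinct $Q_1,Q_2\in\D_1$ and $u>0$,
\begin{equation}\label{two}
\PP\big(\mu(Q_1)>u,\ \mu(Q_2)>u\big)\le Cu^{-1-\delta}.
\end{equation}
A similar estimate is used in dimension one in \cite{BKNSW}. If $a<\sqrt{2d}$, then \eqref{two} follows from Proposition \ref{moments}.

Let $a=\sqrt{2d}$, so that $\xi(q)=d-d(1-q)^2$ in that proposition. A hyperplane $\{x_i=1/2\}$ separates $Q_1$ from $Q_2$. Let $T_k$ be the union of the cubes of $\D_k$ which touch it, and $q=1-1/(32d)$. By subadditivity,
$$
\E(\mu(T_k)^q)\le C2^{k(d-1-\xi(q))}\le C2^{-k/2}.
$$
If $R_1\subset Q_1\setminus T_k$ and $R_2\subset Q_2\setminus T_k$ belong to $\D_k$, then $Y_k(R_1)$, $Y_k(R_2)$ and $\F_k$ are independent. By \eqref{scaling}, the Cauchy--Schwarz inequality and Proposition \ref{moments},
$$
\E\big(\mu(R_1)^{3/4}\mu(R_2)^{3/4}\big)\le C2^{-k\xi(3/2)}\le C .
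$$
Summing over the pairs, $\E(\mu(Q_1\setminus T_k)^{3/4}\mu(Q_2\setminus T_k)^{3/4})\le C4^{dk}$. The probability in \eqref{two} is therefore at most $C2^{-k/2}u^{-q}+C4^{dk}u^{-3/2}$. For large $u$, take $2^k$ of the order of $u^{1/(8d)}$. This gives \eqref{two} with $\delta=1/(32d)$.

Choose $\delta_0>0$ such that $s=(1-2\delta_0)(1+\delta)>1$. Let $Q\in\D_n$. By scaling and \eqref{two}, the conditional probability given $\F_n$ that two children of $Q$ have $Y_n$-measure larger than $w(Q)^{2\delta_0-1}$ is at most $Cw(Q)^s$. By Proposition \ref{BC}, \eqref{scaling} and \eqref{reg2}, all the children of $Q$ but one have $\mu$-measure $\lesssim w(Q)^{\delta_0}$. This bound then holds for all the light children. \qed

\medskip

\noindent{\it Proof of Proposition \ref{sums}.} (1) We may assume that $\sigma=s-\eps>1$. The function $(\sum_ix_i)^\sigma-\sum_ix_i^\sigma$ is non-decreasing in each $x_i\ge0$. So, for $R\in\D$ and with $R'$ running over its children, Proposition \ref{children}(1) gives
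$$
w(R)^s\lesssim(2^{d\sigma}-2^d)\min_{R'}\mu(R')^\sigma\le\mu(R)^\sigma-\sum_{R'}\mu(R')^\sigma .
$$
When we sum over $R\subset Q$, the right side telescopes, and its sum is at most $\mu(Q)^\sigma$.

\smallskip

(2) The contribution of the light side cubes is bounded by Propositions \ref{children}(2) and \ref{chains}. If a member $Q_k$ of the chain has a heavy child which is a side cube, then $\mu(Q_{k+1})\le\mu(Q_k)/2$. Hence the $j$-th heavy side cube has measure at most $2^{1-j}\mu([0,1]^d)$. \qed

\subsection{Proof of the result of Section \ref{s2}}$\ $

\medskip

\noindent{\it Proof of Proposition \ref{upper}.} We may assume that $4\eps<H-\lambda-1/2$. Write $\Gamma_\eps(Q)=S(Q)^\lambda\mu(Q)^{H-\lambda-\eps}$.

\smallskip

\noindent$\bullet$ {\it The bracket.} By It\^o's formula, $dN_t(x)=\sigma_t(x)\,dW_t(x)$, where $W=Z$ in the complex case and $W=X$ in the real case. In both cases
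$$
|N_t(x)|+|\sigma_t(x)|\le Ce^{dt}w_t(x)^H\big(1+|\log w_t(x)|\big).
$$
For $N=M$ we have $\sigma_t=M_t$, and this follows from \eqref{modulus}. The logarithm is needed only for the real martingale with $a=\sqrt{2d}$, where $a(av(t)-X_t)=-\log w_t+O(1)$. By \eqref{reg2},
\begin{equation}\label{ampl}
|N_t(x)|+|\sigma_t(x)|\lesssim2^{dn}w(Q)^{H-\eps}\qquad(x\in Q\in\D_n,\ t_n\le t\le t_{n+1}).
\end{equation}
Let $Q\in\D_n$ and $|\phi|\le\mathbf 1_Q$. The sum of the brackets over $[t_n,\infty)$ of the real and imaginary parts of the continuous martingale $N_t(\phi)$ is at most
$$
C\int_{t_n}^\infty\!\!\iint_{Q^2}|\sigma_t(x)\sigma_t(y)|\kappa(e^t(x-y))\,dx\,dy\,dt\le V(Q):=C'\int_{t_n}^\infty e^{-dt}\int_Q|\sigma_t(x)|^2\,dx\,dt .
$$
The use of this bracket for the complex chaos is due to Lacoin \cite{L2,L3}. Since $2(H-\lambda-\eps)>1$, Proposition \ref{sums}(1) and \eqref{ampl} give
\begin{equation}\label{bracket}
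V(Q)+w(Q)^2\lesssim\sum_{Q'\subset Q}w(Q')^{2(H-\eps)}\lesssim\Gamma_{2\eps}(Q)^2 .
\end{equation}
In particular the bracket is finite, so $N_t(\phi)$ converges almost surely.

\smallskip

\noindent$\bullet$ {\it A first estimate.} For $k\ge0$ and $i\ge1$, let $u=4(\ell(Q)+k+\log i)$. Consider the event that
$$
V(Q)\le4^kw(Q)^2\quad\text{and}\quad\sup_{t\ge t_n}|N_t(\phi_{Q,i})-N_{t_n}(\phi_{Q,i})|>u\,2^kw(Q).
$$
By the exponential inequality for continuous martingales, its conditional probability given $\F_n$ is at most $4e^{-u^2/4}\le4e^{-u}$. The sum of these bounds over $k$ and $i$ is at most $Cw(Q)^4$. By Proposition \ref{BC}, the event occurs for only finitely many triples $(Q,k,i)$.

Take the least $k\ge0$ such that $V(Q)\le4^kw(Q)^2$. By \eqref{bracket}, $k\lesssim\ell(Q)$ and $2^kw(Q)\lesssim\Gamma_{2\eps}(Q)$. We bound $N_{t_n}(\phi_{Q,i})$ by \eqref{ampl} and \eqref{bracket}, and obtain
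\begin{equation}\label{first}
\sup_{t\ge t_{n(Q)}}|N_t(\phi_{Q,i})|\lesssim(\ell(Q)+\log i)\,\Gamma_{2\eps}(Q).
\end{equation}

\smallskip

\noindent$\bullet$ {\it Removal of the factor $\ell(Q)$.} We cut $Q$ along a heavy path, as in \cite{ST}. If $Q'$ is a light child of $R$, then by \eqref{reg2} and Proposition \ref{children}(2),
$$
\ell(Q')\lesssim\ell(R)\lesssim w(R)^{-\delta_0\eps}\lesssim\mu(Q')^{-\eps}.
$$
Attach to each $Q'\in\D$ the deterministic functions $\phi_{Q,i}\mathbf 1_{Q'}$, where $Q\supset Q'$ and $i\ge1$. List them so that $\phi_{Q,i}\mathbf 1_{Q'}$ has rank at most $i(1+n(Q'))$. We apply \eqref{first} to this new family and use \eqref{reg1}. For light cubes $Q'\subset Q$, this gives
$$
\sup_{t\ge t_{n(Q')}}|N_t(\phi_{Q,i}\mathbf 1_{Q'})|\lesssim(1+\log i)\,\ell(Q')\,\Gamma_{2\eps}(Q')\lesssim(1+\log i)\,\mu(Q')^\eps\,\Gamma_{4\eps}(Q).
$$
Let $Q=Q_n\supset Q_{n+1}\supset\cdots$ be the chain which always follows the heavy child, and let $t\in[t_m,t_{m+1}]$ with $m\ge n$. The cube $Q$ is the disjoint union of $Q_m$ and of the side cubes of generation at most $m$, which are all light. By \eqref{ampl} and \eqref{bracket}, $|N_t(\phi_{Q,i}\mathbf 1_{Q_m})|\lesssim\Gamma_{2\eps}(Q)$. We sum over the side cubes with Proposition \ref{sums}(2), and get $|N_t(\phi_{Q,i})|\lesssim(1+\log i)\Gamma_{4\eps}(Q)$. Since $\eps$ is arbitrarily small, the proof is complete. \qed

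\subsection{Proof of the result of Section \ref{s3}}$\ $

\medskip

\noindent{\it Proof of Proposition \ref{lower}.} We show that one coefficient has the expected size with probability bounded below, and then use many independent subcubes. This amplification is classical for positive cascades; see \cite{AJJ,ABJJ} for small ball estimates on the imaginary chaos. Write $M^0_t=M_t/f$. Let $\vartheta\in(0,1]$ be a H\"older exponent of $f$, and
$$
\mathcal G_A=\{u:[0,1]^d\to\mathbb C:\ |u|\ge1/A,\ \|u\|_{C^\vartheta}\le A\}.
$$
This set is compact for the uniform norm.

\smallskip

\noindent$\bullet$ {\it One coefficient.} We claim that for each $A$ there is $c_1>0$, independent of $\eta_1$, such that
\begin{equation}\label{one}
\PP\big(|M^0(\psi u)|\ge c_1\big)\ge c_1\qquad(u\in\mathcal G_A).
\end{equation}
Fix $r\in(1,p)$ and $s=\min(s_0,2/p)$. By \eqref{modulus}, the majorant of the bracket of $M^0$ satisfies
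$$
V([0,1)^d)\le C\sum_Q\big(e^{a\omega(Q)}w(Q)\big)^{2/p}\le C\,\Sigma_s^{2/(ps)}.
$$
By Proposition \ref{summable}, its square root is bounded in $L^r$. Let $\phi=\psi u$. By the Burkholder--Davis--Gundy inequality, $M^0_t(\phi)$ converges in $L^r$ and $\|M^0(\phi)\|_r\le C$.

Consider the Gaussian variable $\chi=\int\overline{\phi(y)Z_1(y)}\,dy$. The martingale property and Gaussian integration by parts give
$$
\E\big(M^0(\phi)\chi\big)=\E\big(M^0_1(\phi)\chi\big)=(\alpha^2+\beta^2)\iint\phi(x)\overline{\phi(y)}K_1(x-y)\,dx\,dy .
$$
The double integral is smallest for $\eta_1=1$. It is positive, because $\widehat K_1$ is non-negative and positive near $0$, while $\widehat\phi$ is analytic and not identically zero. By compactness, the right side is at least some $c>0$ for all $u\in\mathcal G_A$. With $r'$ conjugate to $r$, H\"older's inequality gives, for any $z>0$,
$$
c\le z\,\E|\chi|+\|M^0(\phi)\|_r\,\|\chi\|_{2r'}\,\PP\big(|M^0(\phi)|\ge z\big)^{1/(2r')}.
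$$
Taking $z$ small proves \eqref{one}.

\smallskip

\noindent$\bullet$ {\it Many subcubes.} Let $Q\in\D_n$, $k=\lceil2\log_2\ell(Q)\rceil+1$ and $m=n+2k$. The integer $k$ is $\F_n$-measurable, so we may treat it as fixed. Along an edge of $Q$, choose $2^{k-1}\ge\ell(Q)^2$ subcubes $R_j\in\D_{n+k}$ at mutual distance at least $2^{-n-k}$. Let $Q_j\in\D_m$ be the subcube of $R_j$ with the same lower corner $x_j$. Let $G_Q\in\F_{n+k}$ be the event that $|\nabla Z_{t_{n+k}}|\le2^m$ on all the $R_j$. Say that $j$ {\it succeeds} if
$$
|M(\psi_{Q_j})|\ge c_12^{-dm}|M^0_{t_m}(x_j)| .
$$
Given $\F_{n+k}$, these events are independent. Moreover,
$$
M(\psi_{Q_j})=2^{-dm}M^0_{t_m}(x_j)\,\widetilde M^0(\psi u_j),\qquad u_j(y)=f(x_j+2^{-m}y)\,e^{Z_{t_m}(x_j+2^{-m}y)-Z_{t_m}(x_j)},
$$
where $\widetilde M^0$ is built on the rescaled increments after time $t_m$, and so is independent of $\F_m$.

By Proposition \ref{gauss}, with probability at least $1/2$ and independently of $\F_{n+k}$, we have $|\nabla(Z_{t_m}-Z_{t_{n+k}})|\le C2^m$ on $Q_j$. On $G_Q$, this implies $u_j\in\mathcal G_A$ for a deterministic $A$, and we let $c_1$ be the corresponding constant in \eqref{one}. Thus, on $G_Q$, each $j$ succeeds with conditional probability at least $c_1/2$ given $\F_{n+k}$. Consequently
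$$
\PP(G_Q\text{ holds and no $j$ succeeds}\mid\F_n)\le(1-c_1/2)^{\ell(Q)^2}\le Ce^{-2\ell(Q)}\le Cw(Q)^2 .
$$
By Proposition \ref{BC}, this event occurs for only finitely many $Q$.

Finally, $\ell(Q)\to\infty$ as $n(Q)\to\infty$, and $k=o(\sqrt{\ell(Q)})$. By \eqref{reg2}, both $\ell(R_j)$ and $\ell(Q_j)$ are at most $(1+o(1))\ell(Q)$. By \eqref{reg1}, $\omega(R_j)\lesssim\sqrt{\ell(Q)}=o(2^k)$, so $G_Q$ holds for all but finitely many $Q$. We take $Q^*=Q_j$ for a successful $j$. Then \eqref{modulus} gives $|M(\psi_{Q^*})|\ge c\,w(Q_j)^{1/p}\ge w(Q)^{1/p+o(1)}$. \qed

\subsection{Proof of the result of Section \ref{s5}}$\ $

\medskip

\noindent{\it Proof of Proposition \ref{thick}.} Let $j=\lceil2\log_2n\rceil+2$ and $n'=n+j$, with $n$ so large that $n'<m$. Put $W=X_{t_m}-X_{t_{n'}}$. Its variance is $v=t_m-t_n+O(\log n)$. Let $Q_m(x)$ be the cube of $\D_m$ which contains $x$. For $R\in\D_{n'}$, define
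$$
T_R=2^{dn'}\int_Re^{bW(x)-b^2v/2}\,\mathbf 1_{\{|W(x)-bv|\le\sqrt n\}}\mathbf 1_{\{Y_m(3Q_m(x))\le C_0\}}\,dx .
$$
Since $v=o(n)$ and $Y_m$ is independent of $W$, we have $\E T_R\ge2/3$ for large $n$. Without the indicators, the integral is a conditional expectation of the mass of the unit cube for a subcritical chaos. By Proposition \ref{moments}, $\E(T_R^r)\le C$ for some $r>1$. Hence $\PP(T_R\ge1/2)\ge c$.

Each $Q\in\D_n$ contains $2^{j-2}\ge n^2$ cubes $R$ whose triples are at mutual distance at least $2^{-n'}$. The corresponding $T_R$ are independent, and $\sum_n2^{dn}(1-c)^{n^2}<\infty$. So, almost surely, for large $n$ every $Q\in\D_n$ contains some $R$ with $T_R\ge1/2$. The number of cubes $Q'\in\D_m$ in $R$ on which the integrand is not identically zero is then at least
$$
\tfrac12\,2^{d(m-n')}e^{-b^2v/2-|b|\sqrt n}=2^{k_n(d-b^2/2-o(1))}.
$$
For $x$ in such a cube, the difference between $X_{t_m}(x_{Q'})-X_{t_n}(x_Q)$ and $W(x)$ is bounded by a sum of $j+2$ values of $\omega$ at generations at most $m$. By \eqref{reg1}, it is $\lesssim\sqrt n\log n=o(k_n)$. These cubes therefore have the required properties. \qed

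\appendix
\section{Appendix}

\begin{proposition}\label{gauss}
There is $c_0>0$ such that, for all real $b$ and $Q\in\D_n$,
$$
\E\big(e^{bX_{t_n}(x_Q)-b^2v(t_n)/2}\,e^{c_0\omega(Q)^2}\big)\le C_b .
$$
Also, $\E\sup_Q|\nabla(Z_{t_n}-Z_{t_{n'}})|\le C2^n$ for all $n'\le n$.
\end{proposition}

\begin{proof}
The derivatives of order $j\ge1$ of $K_t$, and of $K_t-K_{t'}$ for $t'\le t$, are bounded by $C_je^{jt}$. Set $x=x_Q+2^{-n}y$ and $t=t_n+s$. The fields in the definition of $\omega(Q)$, and $2^{-n}\nabla(Z_{t_n}-Z_{t_{n'}})$, become centered Gaussian fields on a fixed compact set. Their variances are bounded, and their increments have variance at most $C(|s-s'|+|y-y'|^2)$. Dudley's bound and the Borell--TIS inequality give the second claim, as well as $\E e^{2c_0\omega(Q)^2}\le C$ for some $c_0>0$. For $t\ge t_n$, the exponential density shifts $X_t$ by $bK_{t_n}(\cdot-x_Q)$, and $X'_t$ by $\varrho$ times this function. This changes $\omega(Q)$ by at most $C|b|$.
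\end{proof}

\begin{proposition}\label{moments}
For every cube $A$ and $q<2d/b^2$, the moment $\E(\mu_b(A)^q)$ is bounded uniformly in $\eta_1\in[0,1]$. Moreover, let $\xi(q)=(d+a^2/2)q-a^2q^2/2=\zeta(pq)$. For $Q\in\D_n$,
$$
\E\big(w(Q)^qe^{|q|a\omega(Q)}\big)\le C_q2^{-n\xi(q)}\quad(q\in\R),\qquad\E(\mu(Q)^q)\le C_q2^{-n\xi(q)}\quad(q<2d/a^2).
$$
\end{proposition}

\begin{proof}
Let $G_t$ be an independent centered Gaussian field with covariance $\int_0^{s\wedge t}e^{-\eta_2u}\kappa(e^u(x-y))\,du$. It converges locally uniformly to a continuous Gaussian field $G$, since the limiting covariance is H\"older continuous. The field $X+\sqrt{\eta_1}\,G$ corresponds to $\eta_1=0$. By Theorem A(1), its chaos has density $\exp(b\sqrt{\eta_1}\,G-b^2\eta_1/(2\eta_2))$ with respect to $\mu_b$. As $\sup_A|G|$ has all exponential moments, the first claim follows from Theorem A(2) and H\"older's inequality. The second follows from Proposition \ref{gauss} with $b=qa$. The third follows from the first two and \eqref{scaling}.
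\end{proof}

The last statement is a form of L\'evy's conditional Borel--Cantelli lemma. The events need not be adapted.

\begin{proposition}\label{BC}
Suppose that countably many events $B_{Q,j}$ are attached to each $Q\in\D$, and that $\sum_j\PP(B_{Q,j}\mid\F_{n(Q)})\le Cw(Q)^s$ for some $s>1$. Then, with probability 1, only finitely many of the $B_{Q,j}$ occur.
\end{proposition}

\begin{proof}
Let $\nu_n$ be the number of events attached to $\D_n$ which occur, and $A_n=\sum_{n(Q)\le n}w(Q)^s$, with $A_{-1}=0$. Since $A_n$ is $\F_n$-measurable, for every $z>0$,
$$
\E\sum_n\nu_n\mathbf 1_{\{A_n\le z\}}\le C\,\E\sum_n(A_n-A_{n-1})\mathbf 1_{\{A_n\le z\}}\le Cz .
$$
By Proposition \ref{summable}, $\sup_nA_n$ is almost surely finite.
\end{proof}

\end{document}
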